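\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{QCD factorization in $B\to D^{(*)}KK$ decays at arbitrary kaon-pair mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known factorization formula for $\bar B^0\to D^{(*)+}K^-K^0$ is an
expansion in $w/m_b$, where $w$ is the mass of the kaon pair. We remove the
restriction to small $w$. For $w\sim m_b$ we show in soft-collinear effective
theory, to all orders in $\alpha_s$, that the amplitude factorizes into the
Isgur-Wise function and two kaon distribution amplitudes, and we compute the
lowest-order kernel. Matched to the small-mass formula, this gives the decay
distribution with power corrections of order $\Lambda_{\rm QCD}/m_b$ for every
$w$, provided both kaons are energetic. The color-octet operator violates naive
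factorization with no suppression by $\alpha_s$. At lowest order it generates a
forward-backward asymmetry proportional to $w^2$, but changes the mass spectrum
only at order $w^4$.
\end{abstract}

\maketitle

\section{Introduction}

The decays $B\to D^{(*)}K^-K^0$ were first seen by Belle \cite{Belle}, and
Belle II has now measured their mass and helicity-angle distributions
\cite{Belle2}. They are commonly described by naive factorization, in which the
amplitude is a $B\to D^{(*)}$ form factor times the time-like kaon form factor
\cite{CHST}. The mass $w$ of the pair runs from $1$ GeV to about $3.4$ GeV, but
a QCD justification of this description exists only for $w\ll m_b$. Our aim is
a factorization formula that holds over the whole range.

For $B\to D\pi$, the color-transparency argument \cite{Bjorken} was made
systematic in \cite{BBNS} and proved to all orders in \cite{BPS} with
soft-collinear effective theory (SCET). Wei \cite{Wei} extended the proof to a
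kaon pair of small mass. Write $\Gamma^\mu=\gamma^\mu(1-\gamma_5)$ and
$M^\mu=\langle D^{(*)}|\bar c\,\Gamma^\mu b|\bar B\rangle$, and let $P$ be the
momentum of the pair. Apart from the factor $G_FV_{cb}V_{ud}^*/\sqrt2$, the
amplitude found there is
\begin{equation}\label{eq:gda}
\A_{\rm GDA}=M\cdot P\int_0^1dz\,T(z)\,\Phi(z,\zeta,w^2),
\end{equation}
with corrections of order $w/m_b$. Here $\Phi$ is the generalized distribution
amplitude (GDA) \cite{DGPT}, and $\zeta$ is the momentum fraction of the $K^-$.
The normalization is $\int dz\,\Phi=(2\zeta-1)F(w^2)$, with $F$ the kaon form
factor. Huber, Virto and Vos \cite{HVV} brought formulas of this type to
next-to-next-to-leading order, using the two-loop kernel $T$ of \cite{HKL}.
Their result is also of leading power in $w/m_b$.

Less is known at large mass. Ligeti, Luke and Wise \cite{LLW} argued that
corrections to naive factorization in $B\to D^{(*)}X$ should grow with the mass
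of $X$ if factorization has a perturbative origin, but did not compute the
growth. Kr\"ankl, Mannel and Virto \cite{KMV}, developing ideas that they
attribute to Beneke and Stewart, proposed a formula with single-meson
distribution amplitudes for the center of the $B\to\pi\pi\pi$ Dalitz plot. They
studied at lowest order how it merges with the edges. B\"oer, Feldmann and van
Dyk \cite{BFD} verified a related formula for $B\to\pi\pi\ell\nu$ at the first
non-trivial order. Neither work gives an all-order proof, and we know of no
corresponding result for decays to a charmed meson.

When $w\sim m_b$ the kaons separate at a wide angle, so the $\bar ud$ pair from
the weak vertex is not a small color dipole. Its color can be neutralized by an
$s\bar s$ pair created either at short distance or softly. We show that the
soft mechanism is suppressed by a full power of $\Lambda/m_b$, where
$\Lambda$ is the hadronic scale. As a result, to all orders in $\alpha_s$,
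\begin{equation}\label{eq:hard}
\A_{\rm hard}=f_K^2\,\xi(v\cdot v')\int_0^1dx\int_0^1dy\,
H(x,y)\,\phi(x)\,\phi(y)
\end{equation}
is the amplitude up to relative corrections of order $\Lambda/m_b$. Here $\xi$
is the Isgur-Wise function \cite{IW}, $\phi$ is the leading-twist kaon
distribution amplitude, and $H$ is a perturbative kernel. Section
\ref{sec:large} proves this and computes $H$ at lowest order.

In Sec.~\ref{sec:all} we join the two formulas. Let $\A_{\rm over}$ be
Eq.~(\ref{eq:gda}) with $\Phi$ replaced by its leading term at large $w$
\cite{DFKV}, and let $\N=m_b^2\Lambda^2/w^2$ be the natural size of the
amplitude. For a $D$ or a longitudinal $D^*$ we obtain
\begin{equation}\label{eq:uniform}
\A=\A_{\rm GDA}+\A_{\rm hard}-\A_{\rm over}+O(\Lambda/m_b)\,\N
\qquad\text{for all }w.
\end{equation}
The $D^*$ rate summed over polarizations has the same accuracy. Thus the error
$w/m_b$ of Eq.~(\ref{eq:gda}) is replaced by $\Lambda/m_b$, uniformly in $w$.

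\section{The factorization at large invariant mass}\label{sec:large}

We take $\epsilon=\Lambda/m_b\to0$ at fixed $m_c/m_b$, with both kaon energies
in the $B$ rest frame above a fixed fraction of $m_b$. This excludes only the
two corners of the Dalitz plot where a kaon is soft, and it is automatic for
$w\sim m_b$. All estimates hold up to logarithms. As in \cite{BPS,Wei,BF}, we
assume that the soft, collinear and hard-collinear modes of SCET reproduce the
infrared behavior of QCD. Our all-order statements are made within this
framework.

Let $p_1$ and $p_2$ be the momenta of $K^-$ and $K^0$, and $P=p_1+p_2$. At
leading power $p_i^2=0$ and $p_b=p_c+P$, with $p_b=m_bv$ and $p_c=m_cv'$. In
the rest frame of the pair, let $\theta$ be the angle between the $K^-$ and the
direction opposite to the $D^{(*)}$. With $\Delta=m_b^2-m_c^2$,
\begin{align}
c_{1,2}&\equiv2p_c\cdot p_{1,2}=\tfrac12(\Delta-w^2\pm\rho\cos\theta),
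\qquad 2p_b\cdot p_i=c_i+w^2,\nonumber\\
\rho^2&=[(m_b+m_c)^2-w^2]\,[(m_b-m_c)^2-w^2].
\end{align}
We write $\bar x=1-x$ for momentum fractions. The amplitude $\A$ is the matrix
element of $C_0Q_0+C_8Q_8$, where $C_0$ and $C_8$ are Wilson coefficients and
\begin{equation}
Q_0=\bar c\,\Gamma^\mu b\;\bar d\,\Gamma_\mu u,\qquad
Q_8=\bar c\,\Gamma^\mu T^Ab\;\bar d\,\Gamma_\mu T^Au .
\end{equation}

We first integrate out virtualities of order $m_b^2$. This gives
\begin{equation}\label{eq:step1}
Q_k\to\sum C\otimes[\bar h_{v'}S\,h_v]\;O_1\,O_2 ,
\end{equation}
where $h_v$ and $h_{v'}$ are the static $b$ and $c$ fields. The operator $O_i$
is made of hard-collinear fields, of virtuality $\Lambda m_b$, moving along
$p_i$. It contains at least one field, since it carries the energy of kaon $i$.
Hard subgraphs are Taylor expanded in soft momenta, so $S$ is a polynomial in
light soft fields and derivatives. If its dimension is $d_0$, it costs
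$\epsilon^{d_0}$. We include insertions of the $1/m_{b,c}$ Lagrangians in
$d_0$. The spectator antiquark is one of the soft fields and needs no separate
treatment.

Next we integrate out the hard-collinear fields. Fields of different directions
do not couple directly, so each direction can be treated alone. Drop the index
$i$, and take light-like vectors $n\propto p$ and $\bar n$ with
$n\cdot\bar n=2$. With any number of leading and subleading Lagrangian
insertions, the matching has the form
\begin{equation}\label{eq:step2}
O\to\sum J\otimes O_c\,O_s ,
\end{equation}
where $O_c$ is collinear and creates the kaon, and $O_s$ is soft. We find the
size of each term from dimensional analysis and boost invariance, the method of
Beneke and Feldmann \cite{BF}.

The Lagrangian of one direction contains no hard scale. It conserves flavor and
the following two additive charges. The first is the weight $\beta$ under
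boosts along $n$, normalized to $\beta=1$ for $\bar n\cdot p$. The second is
$\kappa=J_z-\sigma$. Here $J_z$ is the angular momentum about the same axis,
and $\sigma=\pm\frac12$ is the chirality of a quark field, with the opposite
value for its conjugate. A light-quark mass $m_q$ is treated as a spurion and
included in the energetic operators. Table~\ref{tab} lists the building blocks
and their dimensions $d$. We assign the twist $t=d-\beta$ to energetic
operators and $\tau=d+\beta$ to soft ones.

\begin{table}[b]
\caption{\label{tab}Building blocks. The energetic quark and gluon fields
$\chi$ and $A$ include their Wilson lines, and $\slashed n\chi=0$. The soft
quark field is split by $\slashed nq_+=0$ and $\slashed{\bar n}q_-=0$. Soft
gluon fields arise from the covariant derivatives $D$. For $\chi$ and $q_+$
one has $J_z=\sigma$, and for $q_-$ one has $J_z=-\sigma$.}
\begin{ruledtabular}
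\begin{tabular}{c|cccc|ccccc}
 &$\chi$&$A_\perp,\partial_\perp,m_q$&$\bar n\cdot\partial$
 &$n\cdot A,\,n\cdot\partial$
 &$q_-$&$q_+$&$D_\perp$&$n\cdot D$&$\bar n\cdot D$\\ \hline
$d$&$3/2$&1&1&1&$3/2$&$3/2$&1&1&1\\
$\beta$&$1/2$&0&1&$-1$&$-1/2$&$1/2$&0&$-1$&1\\
$t$ or $\tau$&1&1&0&2&1&2&1&0&2\\
$\kappa$&0&$\pm1$&0&0&$\pm1$&0&$\pm1$&0&0
\end{tabular}
\end{ruledtabular}
\end{table}

Hard-collinear denominators depend on external momenta only through the
collinear components $\bar n\cdot p\sim m_b$ and the soft components
$n\cdot k\sim\Lambda$. All other components occur polynomially and belong to
$O_cO_s$. Hence $J$ scales as $(\bar n\cdot p)^{-a}(n\cdot k)^{-a'}$, and
Eq.~(\ref{eq:step2}) requires
\begin{equation}
d=d_c+d_s-a-a',\qquad \beta=\beta_c+\beta_s-a+a' .
\end{equation}
Subtraction gives $2a'=t_c-t+d_s-\beta_s$. In units of $m_b$ we have
$O_c\sim\epsilon^{t_c}$, $O_s\sim\epsilon^{d_s}$ and $J\sim\epsilon^{-a'}$. At
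any loop order, therefore,
\begin{equation}\label{eq:nu}
J\otimes O_cO_s\sim\epsilon^{\nu/2},\qquad \nu=t+t_c+\tau .
\end{equation}

The integer $\nu$ obeys a parity rule. By Table~\ref{tab}, an energetic
operator with $N_q$ quark and antiquark fields has $t\equiv\kappa+N_q$ modulo
2, while a soft operator has $\tau\equiv\kappa$. Conservation of $\kappa$ gives
$\kappa=\kappa_c+\kappa_s$, and $O_c$ has even $N_q$ because it creates a
meson. Adding the three congruences, we get
\begin{equation}\label{eq:parity}
\nu\equiv N_q(O)\pmod 2 .
\end{equation}

A kaon carries flavor, so $O_c$ contains a quark and an antiquark, and
$t_c\ge2$. There are three cases.
\begin{enumerate}
\item If $t\ge2$, then $\nu\ge4$. Equality needs $t=t_c=2$ and $\tau=0$. In
that case $O_s$ has no flavor, and $O$ is the valence pair of the kaon.
\item If $t=1$ and $O$ is a gluon, two soft quark fields must balance the
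flavor of the kaon. Then $\tau\ge2$ and $\nu\ge5$.
\item If $t=1$ and $O$ is a quark or an antiquark, at least one soft quark
field is needed, so $\nu\ge4$. By Eq.~(\ref{eq:parity}) $\nu$ is odd, so
$\nu\ge5$.
\end{enumerate}
The third case is the soft mechanism mentioned in the Introduction. Dimension
and boost counting alone would allow it at leading power. As a check, $\nu=5$
and the factor $\epsilon^{-1}$ for a collinear meson state reproduce the known
scaling $\epsilon^{3/2}$ of heavy-to-light form factors \cite{BF}.

Combining the two directions, a term of Eq.~(\ref{eq:step1}) contributes to
$\A$ at order
\begin{equation}\label{eq:N}
\epsilon^N\N,\qquad N=d_0+\tfrac12(\nu_1+\nu_2)-4\ge0 .
\end{equation}
The number $2d_0$ has the parity of the number of light quark fields in $S$,
and $SO_1O_2$ contains an even number of quark fields in total. By
Eq.~(\ref{eq:parity}), $N$ is therefore an integer. Only the terms with $d_0=0$
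and $\nu_1=\nu_2=4$ have $N=0$, and all others are smaller by at least one
power of $\epsilon$.

In the terms with $N=0$, soft gluons couple to direction $i$ only through
$n_i\cdot A_s$. The redefinition $\chi\to Y_i\chi$, with $Y_i$ a soft Wilson
line, removes this coupling \cite{BPS2}. No soft momentum then enters
Eq.~(\ref{eq:step2}), so its loops are scaleless and $O_c=O$. Only the
color-singlet bilinear $\bar\chi\slashed{\bar n}_i\gamma_5\chi$ has a kaon
matrix element, and in it $Y_i^\dagger Y_i=1$. Color conservation makes the
heavy bilinear a singlet as well. We are left with
\begin{equation}
[\bar h_{v'}\Gamma' h_v]\,
[\bar\chi_s\slashed{\bar n}_1\gamma_5\chi_u]_x\,
[\bar\chi_d\slashed{\bar n}_2\gamma_5\chi_s]_y ,
\end{equation}
where $x$ and $y$ are the momentum fractions of $s$ in $K^-$ and of $\bar s$ in
$K^0$. The three factors do not interact. For any Dirac matrix $\Gamma'$, the
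first gives $\xi(v\cdot v')$ times a kinematic factor \cite{IW}. The other two
give $f_K\phi(x)$ and $f_K\phi(y)$, with the same $\phi$ by isospin and charge
conjugation.

Convergence of the convolutions follows by the argument of \cite{BF}. The full
amplitude has no endpoint divergence. A divergence as some momentum fraction
tends to zero would have to cancel against a term of the same power in which
that parton is soft. Such a term has $\tau_i>0$ or $d_0>0$, and hence $N\ge1$.
No such divergence can therefore occur at $N=0$. This completes the proof of
Eq.~(\ref{eq:hard}). The flavor of the spectator was never used, so the same
formula, with the same kernel, holds for $B^-\to D^{(*)0}K^-K^0$.

We now compute $H$ at order $\alpha_s$. A gluon of momentum $k=xp_1+yp_2$, with
$k^2=xyw^2$, creates the $s\bar s$ pair. It is emitted from one of the four
quark lines of the weak vertex. The kaon projectors are
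$if_K\slashed p_i\gamma_5/(4N_c)$. Let $X$ be the Dirac and color matrix
between the $\bar d$ and $u$ fields, without factors of $i$ and couplings.
Every diagram then contains
\begin{equation}\label{eq:common}
-\frac{4\pi\alpha_s}{xyw^2}\,\frac{f_K^2}{16N_c^2}\,
\Tr[X\,\slashed p_1\gamma_\nu T^a\slashed p_2].
\end{equation}
The result is gauge independent because
$\slashed p_1\slashed k\slashed p_2=0$. Color allows only $Q_0$ for emission
from a light line, with factor $C_FN_c$. It allows only $Q_8$ for emission from
a heavy line, with factor $C_F/2$.

For the light lines the internal momenta are $q_d=xp_1+p_2$ and
$q_u=p_1+yp_2$, with $q_d^2=xw^2$ and $q_u^2=yw^2$. The Dirac traces sum to
\begin{equation}\label{eq:light}
\frac{\Tr[\gamma^\nu\slashed q_d\Gamma_\mu\slashed p_1\gamma_\nu\slashed p_2]}{xw^2}
-\frac{\Tr[\Gamma_\mu\slashed q_u\gamma^\nu\slashed p_1\gamma_\nu\slashed p_2]}{yw^2}
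=-8(p_1-p_2)_\mu .
\end{equation}
Hence $\langle Q_0\rangle=F_{\rm pert}\,M\cdot(p_1-p_2)$, where
\begin{equation}
F_{\rm pert}=\frac{2\pi\alpha_sC_Ff_K^2}{N_c\,w^2}
\left(\int_0^1dx\,\frac{\phi(x)}x\right)^2 .
\end{equation}
Up to the phase convention of the kaon states, this is the known asymptotic
form factor \cite{ERBL}. It equals $8\pi\alpha_sf_K^2/w^2$ for $\phi=6x\bar x$.

For the heavy lines the denominators are
\begin{align}
\Delta_c&=(p_c+k)^2-m_c^2=xc_1+yc_2+xyw^2,\nonumber\\
\Delta_b&=m_b^2-(p_b-k)^2=\Delta_c+w^2(x\bar y+\bar xy).\label{eq:den}
\end{align}
After use of the Dirac equation, the two diagrams give
\begin{equation}\label{eq:heavy}
\bar u_c\left[\frac{(2p_c^\nu+\gamma^\nu\slashed k)\Gamma^\mu}{\Delta_c}
-\frac{\Gamma^\mu(2p_b^\nu-\slashed k\gamma^\nu)}{\Delta_b}\right]u_b\;
\Tr[\Gamma_\mu\slashed p_1\gamma_\nu\slashed p_2].
\end{equation}
We apply the Fierz identity
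$\Gamma^\mu\,\Tr[\Gamma_\mu\slashed p_1\gamma_\nu\slashed p_2]
=4\slashed p_2\gamma_\nu\slashed p_1(1-\gamma_5)$, together with
$\gamma^\nu\slashed k\slashed p_2\gamma_\nu=2xw^2$ and
$\gamma_\nu\slashed p_1\slashed k\gamma^\nu=2yw^2$. The trace vanishes when
contracted with $P^\nu$, so $p_b^\nu$ may be replaced by $p_c^\nu$. Define
\begin{equation}
\ell_\mu=\tfrac14\Tr[\Gamma_\mu\slashed p_1\slashed p_c\slashed p_2].
\end{equation}
Then (\ref{eq:heavy}) reduces to a pure $V-A$ current,
\begin{equation}\label{eq:heavy2}
8\,\bar u_c\Gamma^\mu u_b\left[\frac{\ell_\mu+xw^2p_{1\mu}}{\Delta_c}
-\frac{\ell_\mu-yw^2p_{2\mu}}{\Delta_b}\right].
\end{equation}
At this order the matrix element of the static current equals $M^\mu$.
Equations (\ref{eq:common}), (\ref{eq:light}) and (\ref{eq:heavy2}) therefore
give, for $D$ and for every polarization of $D^*$,
\begin{equation}\label{eq:LO}
\A_{\rm hard}=F_{\rm pert}\,M\cdot\left[C_0(p_1-p_2)
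-\frac{C_8}{2N_c}\,w^2\,(I_0\,\ell+I_1\,p_1+I_2\,p_2)\right],
\end{equation}
with
\begin{equation}\label{eq:I}
I_0=\left\langle\frac{x\bar y+\bar xy}{\Delta_b\Delta_c}\right\rangle,\qquad
I_1=\left\langle\frac x{\Delta_c}\right\rangle,\qquad
I_2=\left\langle\frac y{\Delta_b}\right\rangle .
\end{equation}
The brackets denote the average over $x$ and $y$ with weight
$\phi(x)\phi(y)/(xy)$, normalized to one.

Since $\Delta_b\ge\Delta_c\ge(x+y)\min(c_1,c_2)$, the last two integrands are
bounded and the first is $O(1/(x+y))$. All three integrals converge for the
usual endpoint behavior $\phi\sim x$. The region $x,y\lesssim\epsilon$, where
the $s\bar s$ pair is soft, supplies a fraction of order $\epsilon$ of $I_0$.
This agrees with Eq.~(\ref{eq:N}) for $\nu_1=\nu_2=5$.

\section{The factorization at arbitrary invariant mass}\label{sec:all}

To derive Eq.~(\ref{eq:uniform}) we estimate $\A-\A_{\rm GDA}$ on both sides of
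$w^2\sim\Lambda m_b$. Put $\lambda=w/m_b$. Besides the framework of
Sec.~\ref{sec:large}, we use the standard matching assumption that two
effective-theory expansions of one amplitude agree term by term where both
apply.

The counting of Sec.~\ref{sec:large} does not depend on the source of the
energetic partons. It therefore applies also to the creation of the pair from
the vacuum by a short-distance or light-ray operator. We then work in the rest
frame of the pair, with $w$ as the hard scale. Such a matrix element is at most
$\Lambda^2/w^2$ times the size fixed by its dimension and boost weight, and its
corrections come in integer powers of $\Lambda/w$. In particular,
$\A_{\rm GDA}-\A_{\rm over}=O(\Lambda/w)\,\N$.

Consider first $w^2\lesssim\Lambda m_b$. Both kaons now lie in one
hard-collinear sector along $P$, so Eq.~(\ref{eq:step1}) contains a single
operator $O$. Collinear transverse momenta are of order $w$, and
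$O_c\sim\lambda^{t_c}$. Repeating the steps that led to Eq.~(\ref{eq:nu}), and
using the bound just stated, we find that a term is at most of order
\begin{equation}\label{eq:one}
\epsilon^{\,d_0+(t+\tau-2)/2}
\left(\frac{w^2}{\Lambda m_b}\right)^{(t_c-2)/2}\N .
\end{equation}
The second factor is at most of order one. When $w^2\sim\Lambda m_b$, the
hard-collinear correlation function is left unexpanded, and the first factor is
the ordinary SCET power counting.

If $t=1$, flavor requires a soft quark field in $S$. Then $d_0\ge3/2$ and the
term is $O(\epsilon)\N$. The same bound holds if $t\ge2$ and either $d_0\ge1$
or $t+\tau\ge4$. The terms with $d_0=0$ and $(t,\tau)=(2,0)$ make up
$\A_{\rm GDA}$ \cite{Wei,HVV}. This leaves $d_0=0$ with $(t,\tau)=(3,0)$ or
$(2,1)$, which are of order $\epsilon^{1/2}\N$.

The weak vertex and the hard gluons conserve the chirality of the light quarks,
so the $\bar ud$ bilinear has $J_z=0$. A quark-mass insertion costs a full
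power of $\epsilon$ and can be dropped. Each remaining term adds exactly one
transverse vector to the bilinear: an energetic $A_\perp$ or $\partial_\perp$
in the first case, and a soft transverse gluon in the second. The kaon pair is
therefore produced with helicity $\pm1$. The $B$ has spin zero, so the charmed
meson has the same helicity, and these terms vanish for $D$ and for
longitudinal $D^*$. For helicity zero we conclude that
\begin{equation}\label{eq:low}
\A-\A_{\rm GDA}=O(\epsilon)\,\N\qquad(w^2\lesssim\Lambda m_b).
\end{equation}

Now let $w^2\gg\Lambda m_b$. Soft momenta $k_s$ satisfy
$k_s\cdot p_i\ll p_1\cdot p_2$, so the two directions are distinct and the
expansion of Sec.~\ref{sec:large} applies. At fixed $\theta$ it has the form
\begin{equation}\label{eq:series}
\A-\A_{\rm GDA}=\N\sum_{N\ge0}\epsilon^Nf_N(\lambda),\qquad
\N f_0=\A_{\rm hard}-\A_{\rm over}.
\end{equation}
The coefficients may be singular as $\lambda\to0$, but matching limits the
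singularity. A term $\lambda^j$ of $f_N$ is of order $\epsilon^{N+j/2}$ in the
one-sector expansion, which is taken at fixed $\lambda^2/\epsilon$.
Equation~(\ref{eq:low}) forces $N+j/2\ge1$, that is,
$f_N=O(\lambda^{2-2N})$.

For $N\ge1$ this gives
$\epsilon^Nf_N=O(\epsilon)\,(\Lambda m_b/w^2)^{N-1}$, which establishes
Eq.~(\ref{eq:uniform}) in the upper range. For $N=0$ it gives
$\A_{\rm hard}-\A_{\rm over}=O(\lambda^2)\N$. In the lower range this is
$O(\epsilon)\N$, so there Eq.~(\ref{eq:uniform}) follows from
Eq.~(\ref{eq:low}).

For a transverse $D^*$ we have $\A_{\rm GDA}=0$, and the bound in
Eq.~(\ref{eq:low}) becomes $\epsilon^{1/2}$. The same argument gives
$f_N=O(\lambda^{1-2N})$. In the upper range the amplitude is thus
$O(\lambda)\N$, with error $O(\epsilon/\lambda)\N$. In the lower range both the
amplitude and its approximation are $O(\epsilon^{1/2})\N$. In either case the
error in $|\A|^2$ is $O(\epsilon)\N^2$, which gives the claim for the
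polarization sum.

With the kernels now available, Eq.~(\ref{eq:uniform}) reads
\begin{align}\label{eq:master}
\A={}&C_0\,F\,M\cdot(p_1-p_2)
+M\cdot P\int_0^1dz\,[T(z)-C_0]\,\Phi(z,\zeta,w^2)\nonumber\\
&-\frac{C_8}{2N_c}\,w^2F\,M\cdot(I_0\,\ell+I_1\,p_1+I_2\,p_2)
+O\!\left(\frac\Lambda{m_b},\ \alpha_s\frac{w^2}{m_b^2}\right)\N .
\end{align}
We used $T=C_0+O(\alpha_s)$. We also replaced $F_{\rm pert}$ by the physical
$F$ in $\A_{\rm hard}-\A_{\rm over}$, which changes $\A$ by only
$O(\lambda^2\Lambda/w)\N$. The term in the second line is new, and is evaluated
with massless kaons at the given $w$ and $\theta$. At small $w$, with the
two-loop $T$, Eq.~(\ref{eq:master}) has the accuracy of \cite{HVV}.

\section{Phenomenological application and discussions}

We now draw the consequences of the lowest-order amplitude (\ref{eq:LO}) for
helicity zero. In the heavy-quark limit $M^\mu\propto(v'\pm v)^\mu$, with the
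upper sign for $D$ and the lower sign for longitudinal $D^*$. We write this as
\begin{equation}
M^\mu=2F^{BD}\left(p_c^\mu\pm\frac{m_c}{m_b\pm m_c}P^\mu\right).
\end{equation}
For $D$, $F^{BD}$ is the usual form factor $F_+$. Using
$P\cdot\ell=0$ and
$2p_c\cdot\ell=c_1c_2-m_c^2w^2=\frac14\rho^2\sin^2\theta$, we find
\begin{align}
\A&=C_0F^{BD}F\,[\rho\cos\theta+r_8R],\qquad
r_8=-\frac{C_8}{2N_cC_0},\label{eq:AD}\\
R&=w^2\left[\tfrac14\rho^2\sin^2\theta\,I_0+e_1I_1+e_2I_2\right],\qquad
e_i=c_i\pm\frac{m_cw^2}{m_b\pm m_c}.
\end{align}
The first term of Eq.~(\ref{eq:AD}) is naive factorization. Both $\alpha_s$ and
$f_K$ cancel in the ratio of the two terms. For $D$ and any non-negative
$\phi$, $R$ is positive everywhere.

At small $w$ we have $c_1\to\zeta\Delta$ and $c_2\to\bar\zeta\Delta$, with
$\zeta=(1+\cos\theta)/2$. Then
\begin{equation}\label{eq:small}
\frac R{w^2}\to1+\zeta\bar\zeta
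\left\langle\frac{x\bar y+\bar xy}{(\zeta x+\bar\zeta y)^2}\right\rangle .
\end{equation}
This confirms that Eq.~(\ref{eq:gda}) has no correction linear in $w$ at
helicity zero, and shows that the quadratic correction is present.

For the asymptotic form $\phi=6x\bar x$ the weight is $4\bar x\bar y$. In the
half $y<x$ of the integration region put $y=ux$. The $x$ integral is then that
of a total derivative,
\begin{equation}
\int_0^1dx\,(1-x)(1-ux)(1+u-2ux)=\tfrac12 ,
\end{equation}
and $\int_0^1du\,(\zeta+\bar\zeta u)^{-2}=1/\zeta$. The other half follows from
$\zeta\leftrightarrow\bar\zeta$. The average in Eq.~(\ref{eq:small}) is
therefore $2/(\zeta\bar\zeta)$, and $R\to3w^2$ at every angle. The leading
correction is a pure $S$ wave,
\begin{equation}
\A\propto\cos\theta+3r_8\frac{w^2}{m_b^2-m_c^2}.
\end{equation}
Its interference with the $P$ wave gives an asymmetry between $\cos\theta>0$
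and $\cos\theta<0$,
\begin{equation}\label{eq:afb}
A_{\rm FB}=9r_8\,\frac{w^2}{m_b^2-m_c^2}+\dots
\end{equation}

The mass spectrum is less sensitive. Its relative deviation from naive
factorization, the quantity considered in \cite{LLW}, is
\begin{equation}
\delta_{\rm NF}=\int_{-1}^1d\cos\theta
\left[\frac{3r_8}\rho\,R\cos\theta+\frac{3r_8^2}{2\rho^2}R^2\right].
\end{equation}
Only the part of $R$ that is odd in $\cos\theta$ enters the first term. The
denominators (\ref{eq:den}) are invariant under $\cos\theta\to-\cos\theta$
combined with $x\leftrightarrow y$, so
\begin{equation}
R_{\rm odd}=\frac{w^4}2\left\langle
\frac{(xe_1-ye_2)(x\bar y+\bar xy)}{\Delta_b\Delta_c}\right\rangle .
\end{equation}
Thus $\delta_{\rm NF}$ starts at order $w^4$, whatever the shape of $\phi$. For
the asymptotic $\phi$ we again put $y=ux$, and integrate over $x$ and $\zeta$.
This gives
\begin{equation}
\int_{-1}^1d\cos\theta\,R\cos\theta\to\frac{2w^4}{15\Delta}
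\int_0^1du\,(10-5u+u^2)\,\frac{4(1-u^2)+(1+6u+u^2)\ln u}{(1-u)^3}.
\end{equation}
The last fraction equals
$\sum_{n\ge3}\big[\frac8{n(n-1)}-\frac1{n-2}\big](1-u)^{n-3}$, and termwise
integration gives $5\pi^2/3-55/4$ for the integral. Hence
\begin{equation}\label{eq:dnf}
\delta_{\rm NF}=\left[\left(\frac{2\pi^2}3-\frac{11}2\right)r_8
+27r_8^2\right]\frac{w^4}{(m_b^2-m_c^2)^2}+\dots
\end{equation}
This is the growth anticipated in \cite{LLW}, computed at lowest order for one
exclusive channel.

At the upper end of the spectrum, $w=m_b-m_c$ and $\rho=0$, so the naive
amplitude for $D$ vanishes. Here $c_i=m_cw$ and $e_i=2m_bm_cw/(m_b+m_c)$. With
$h=xy/(x+y)$, the denominators are $\Delta_c=w(x+y)(m_c+wh)$ and
$\Delta_b=w(x+y)(m_b-wh)$. Symmetrizing in $x$ and $y$ gives
\begin{equation}
\frac R{w^2}=\left\langle\frac{m_bm_c}{m_bm_c+w^2h(1-h)}\right\rangle,
\qquad\text{so that}\qquad
\frac{4m_bm_c}{(m_b+m_c)^2}\le\frac R{w^2}\le1
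\end{equation}
for every non-negative $\phi$. For $m_c/m_b=m_D/m_B$ the lower bound is $0.77$.
At zero recoil the lowest-order $B\to DKK$ amplitude is thus entirely due to
the octet operator, and its ratio to $F$ depends little on $\phi$. The spectrum
ends as $\rho$ rather than $\rho^3$.

For orientation we use the Wilson coefficients quoted in \cite{HVV} at
$\mu=m_b$. They are $(C_0,C_8)=(1.03,-0.59)$ at leading-logarithmic order and
$(1.01,-0.26)$ at the highest order given there, so $r_8$ lies between about
$0.04$ and $0.10$. This spread is an effect of higher order in $\alpha_s$, and
the one-loop correction to $H$ is needed to reduce it. At $w=2$ GeV,
Eq.~(\ref{eq:afb}) gives an asymmetry of roughly $6$--$14\%$, with the $K^-$
the more energetic kaon. Equation~(\ref{eq:dnf}) gives at most about $1\%$. The
angular distribution is therefore the better probe of this mechanism.

These numbers indicate sizes only. The second term of Eq.~(\ref{eq:master})
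also contributes to both observables, at relative order $\alpha_s$. Power
corrections may be large at the physical $b$ mass, as was argued for
$B\to\pi\pi\pi$ in \cite{KMV}, and we have determined their order but not their
coefficients. The total rate is dominated by $w\sim\Lambda$, so its parametric
accuracy is unchanged. What is gained is control of the differential
distribution in the heavy-quark limit, from threshold to zero recoil, outside
the two corners with a soft kaon.

\begin{thebibliography}{99}
\bibitem{Belle} A.~Drutskoy {\it et al.} (Belle), Phys.\ Lett.\ B {\bf 542},
171 (2002).
\bibitem{Belle2} I.~Adachi {\it et al.} (Belle II), arXiv:2406.06277.
\bibitem{CHST} C.-K.~Chua, W.-S.~Hou, S.-Y.~Shiau and S.-Y.~Tsai,
hep-ph/0209164.
\bibitem{Bjorken} J.~D.~Bjorken, Nucl.\ Phys.\ B (Proc.\ Suppl.) {\bf 11}, 325
(1989).
\bibitem{BBNS} M.~Beneke, G.~Buchalla, M.~Neubert and C.~T.~Sachrajda, Nucl.\
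Phys.\ B {\bf 591}, 313 (2000).
\bibitem{BPS} C.~W.~Bauer, D.~Pirjol and I.~W.~Stewart, Phys.\ Rev.\ Lett.\
{\bf 87}, 201806 (2001).
\bibitem{Wei} Z.-T.~Wei, hep-ph/0301174.
\bibitem{DGPT} M.~Diehl, T.~Gousset, B.~Pire and O.~Teryaev, Phys.\ Rev.\
Lett.\ {\bf 81}, 1782 (1998).
\bibitem{HVV} T.~Huber, J.~Virto and K.~K.~Vos, JHEP {\bf 11} (2020) 103,
arXiv:2007.08881.
\bibitem{HKL} T.~Huber, S.~Kr\"ankl and X.-Q.~Li, JHEP {\bf 09} (2016) 112,
arXiv:1606.02888.
\bibitem{LLW} Z.~Ligeti, M.~Luke and M.~B.~Wise, hep-ph/0103020.
\bibitem{KMV} S.~Kr\"ankl, T.~Mannel and J.~Virto, arXiv:1505.04111.
\bibitem{BFD} P.~B\"oer, T.~Feldmann and D.~van Dyk, JHEP {\bf 02} (2017) 133,
arXiv:1608.07127.
\bibitem{IW} N.~Isgur and M.~B.~Wise, Phys.\ Lett.\ B {\bf 237}, 527 (1990).
\bibitem{DFKV} M.~Diehl, T.~Feldmann, P.~Kroll and C.~Vogt, hep-ph/9912364.
\bibitem{BF} M.~Beneke and T.~Feldmann, Nucl.\ Phys.\ B {\bf 685}, 249 (2004),
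hep-ph/0311335.
\bibitem{BPS2} C.~W.~Bauer, D.~Pirjol and I.~W.~Stewart, Phys.\ Rev.\ D
{\bf 65}, 054022 (2002).
\bibitem{ERBL} G.~R.~Farrar and D.~R.~Jackson, Phys.\ Rev.\ Lett.\ {\bf 43},
246 (1979); A.~V.~Efremov and A.~V.~Radyushkin, Phys.\ Lett.\ B {\bf 94}, 245
(1980); G.~P.~Lepage and S.~J.~Brodsky, Phys.\ Rev.\ D {\bf 22}, 2157 (1980).
\end{thebibliography}

\end{document}
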